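\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cP}{\mathcal P}
\newcommand{\lo}{\underline p}
\newcommand{\hi}{\bar p}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Reg}{\mathrm{Reg}}
\DeclareMathOperator{\diag}{diag}

\title{No-regret Learning Stabilizes Every Linear Price Competition\\ with Reference Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether repeated price competition settles down when consumers remember past prices and firms learn from first-order feedback. For linear demand, Golrezaei, Jaillet and Liang (2020) proved that two firms running online mirror descent (OMD) reach a stable Nash equilibrium (SNE) if they share a square-summable step size sequence, the equilibrium is interior, and own-price effects dominate. We remove all of these hypotheses. For any number of firms and all parameter values, the SNE is unique, and OMD converges to it under any firm-specific step sizes that have infinite sum and eventually stay below an explicit cap. The cap cannot be raised, and we give matching upper and lower bounds on the rate. We further show that arbitrary first-order no-regret algorithms reach the SNE in time-averaged squared distance, and we find the threshold at which low regret in revenue stops being sufficient. Convergence of OMD extends to noisy feedback, nonlinear demand with strategic complements, and loss-averse consumers.
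\end{abstract}

\section{Introduction}

Consumers judge a price against a reference price formed from the prices they have seen before. A firm's price therefore affects both its rivals' demand today and everyone's demand later. When firms know little about these effects and delegate pricing to learning algorithms, it is unclear whether prices ever settle.

\citet{GJL}, henceforth GJL, posed this question for two firms that face linear demand and run online mirror descent (OMD). Their main result, Theorem~5.1, gives convergence to a stable Nash equilibrium (SNE) under three hypotheses. The SNE is interior; a sensitivity margin $m$, which compares own-price effects with all other effects, is at least one; and both firms use the same nonincreasing step sizes, with $\sum_t\eps_t=\infty$ and $\sum_t\eps_t^2<\infty$. For $m\ge2$ they obtain squared error $O(1/t)$, and for $m>2$ they exhibit constant step sizes that work. \citet{Guo23,Guo25} later treated gradient ascent under logit demand, with many firms, firm-specific step sizes, and squared error $\widetilde O(1/t^2)$.

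Our goal is to determine what stability requires of the market, of the step sizes, and of the algorithm. Our contributions are as follows.

\begin{itemize}
\item \emph{Nothing is required of the market.} For any number of firms and all parameters of the linear model, the SNE is unique, whether or not it is interior. Moreover, a spectral radius $\rho$ that measures the strength of interaction is always less than one (Theorem~\ref{thm:unique}).

\item \emph{Step sizes need no coordination.} OMD converges whenever each firm's normalized step sizes have infinite sum and limit superior below $2/(1+\rho)$ (Theorem~\ref{thm:main}). This cap cannot be raised. For gradient ascent with nonincreasing step sizes, we obtain a necessary and sufficient condition for stabilizing every market (Theorem~\ref{thm:sharp}).

\item \emph{The rate is set by rounds.} The worst-case error is $e^{-\Theta(N(t))}$, where $N(t)$ counts the rounds in which every firm has spent one unit of step size (Theorem~\ref{thm:rate}). For a common vanishing step size we find the exact exponent (Theorem~\ref{thm:exponent}).

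\item \emph{The algorithm hardly matters.} In every market, the cumulative squared distance to the SNE is bounded by a constant times one plus the firms' regret against their gradient feedback. If only regret in revenue is controlled, then an interior SNE is guaranteed to attract the time average exactly when $\rho<1/2$. This range contains all markets with $m\ge1$ (Theorem~\ref{thm:regret}).

\item \emph{Linearity can be relaxed.} We treat noisy feedback and nonlinear demand with strategic complements, including logit demand (Theorem~\ref{thm:general}), as well as loss-averse consumers (Theorem~\ref{thm:loss}).
\end{itemize}

Appendix~\ref{app:lit} reviews related work and the origins of the techniques we use. All proofs are in the appendices.

\section{Preliminaries}\label{sec:model}

\paragraph{Demand and Reference Prices.}
There are $n\ge2$ firms. Prices and the reference price lie in $\cP=[\lo,\hi]$, where $0<\lo<\hi$, and $\Pi$ denotes projection onto $\cP$. Demand and the reference price obey
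\begin{equation}\label{eq:model}
d_i(p,r)=\alpha_i-\beta_ip_i+\sum_{j\ne i}\delta_{ij}p_j+\gamma_ir,
\qquad r_{t+1}=ar_t+(1-a)\,\theta\cdot p_t .
\end{equation}
Here $\alpha_i,\beta_i,\gamma_i,\theta_i>0$, $\delta_{ij}\ge0$, $\sum_i\theta_i=1$ and $a\in(0,1)$. A \emph{market} is any choice of these parameters and of $\cP$. The initial state $(p_1,r_1)\in\cP^{n+1}$ is arbitrary.

GJL take $n=2$ and $\delta_{12},\delta_{21}>0$, and their margin condition reads $\beta_i\ge m(\delta_{12}+\delta_{21}+\max_j\gamma_j)$. They also take demand to be nonnegative on $\cP^{n+1}$. We do not need this, although the markets we construct as counterexamples satisfy it.

Firm $i$'s unconstrained best response is
\[
b_i(p,r)=\frac{\alpha_i+\sum_{j\ne i}\delta_{ij}p_j+\gamma_ir}{2\beta_i}>0 .
\]
Its revenue is $\pi_i=p_id_i=\beta_i\big(b_i^2-(p_i-b_i)^2\big)$, and its marginal revenue is $g_i=2\beta_i(b_i-p_i)$. We write $b_{i,t}$ and $g_{i,t}$ for the values at $(p_t,r_t)$.

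\paragraph{Market Stability.}
An SNE is a state $(p^*,r^*)$ at which every firm best responds and the reference price is at rest:
\[
p_i^*=\Pi\big(b_i(p^*,r^*)\big)\ \text{ for all } i,\qquad r^*=\theta\cdot p^* .
\]
It is \emph{interior} if $\lo<p_i^*<\hi$ for all $i$.

\paragraph{Information Structure.}
After period $t$, firm $i$ observes $g_{i,t}$ and nothing else.

\section{Existence and Uniqueness of the SNE}\label{sec:SNE}

Given an SNE, let $b_i^*=b_i(p^*,r^*)$ and define
\[
\ell_i=\max\{1,\,b_i^*/\hi\},\qquad
W_{ij}=\frac{\delta_{ij}}{2\beta_i\ell_i}\ \ (W_{ii}=0),\qquad
c_i=\frac{\gamma_i}{2\beta_i\ell_i},\qquad A=W+c\,\theta^\top .
\]
At an interior SNE all $\ell_i$ equal one, and $A_{ij}$ is the long-run response of $b_i$ to $p_j$. The factor $\ell_i$ discounts the response of a firm that is held down by the price cap. The matrix $A$ has positive entries. Let $\rho$ be its spectral radius, and let $v>0$ satisfy $Av=\rho v$.

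\begin{theorem}[Uniqueness of the SNE]\label{thm:unique}
Every market has exactly one SNE, and $\rho<1$.
\end{theorem}

In particular, the multiple boundary equilibria that GJL allow for never occur. Their margin condition gives $\rho<1/(2m)$, because $\rho$ is at most the largest row sum of $A$.

Write $x_i=p_i-p_i^*$ and $x_0=r-r^*$, and let $x_t=(x_{1,t},\dots,x_{n,t},x_{0,t})$ be the error in period $t$. The next lemma lets us handle boundary and interior equilibria together.

\begin{lemma}[One-sided Bounds]\label{lem:key}
For $(p,r)\in\cP^{n+1}$ let $s_i=\sum_jW_{ij}|x_j|+c_i|x_0|$. If $p_i^*<\hi$, then $b_i(p,r)\le p_i^*+s_i$. If $p_i^*>\lo$, then $b_i(p,r)\ge p_i^*-s_i$.
\end{lemma}

\section{No-regret Pricing Policies}\label{sec:OMD}

To run OMD, firm $i$ picks step sizes $\eps_{i,t}\ge0$ and a continuously differentiable regularizer $R_i$ on $\cP$. We assume $R_i'(y)-R_i'(z)\ge\sigma_i(y-z)$ for $y\ge z$, with $\sigma_i>0$. The update is
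\begin{equation}\label{eq:OMD}
R_i'(p_{i,t+1})=\text{the point of } [R_i'(\lo),R_i'(\hi)] \text{ nearest to } R_i'(p_{i,t})+\eps_{i,t}g_{i,t}.
\end{equation}
This is the update of GJL, written for revenue instead of cost. \emph{Gradient ascent} is the case $R_i(z)=\sigma_iz^2/2$. The \emph{normalized step size} is
\[
\eta_{i,t}=2\beta_i\eps_{i,t}/\sigma_i .
\]
Whatever the regularizer, OMD moves the price toward the best response.

\begin{proposition}[OMD as a Relaxed Best Response]\label{prop:relax}
There are numbers $h_{i,t}\in[0,\eta_{i,t}]$ with
\[
p_{i,t+1}=\Pi\big(p_{i,t}+h_{i,t}(b_{i,t}-p_{i,t})\big).
\]
If $R_i'$ is $L$-Lipschitz, then $h_{i,t}\ge2\beta_i\eps_{i,t}/L$. For gradient ascent, $h_{i,t}=\eta_{i,t}$.
\end{proposition}

For general policies we use the \emph{gradient regret} and the \emph{revenue regret},
\[
\Reg_i(T)=\max_{q\in\cP}\sum_{t\le T}g_{i,t}(q-p_{i,t}),\qquad
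\Reg^\pi_i(T)=\max_{q\in\cP}\sum_{t\le T}\big[\pi_i(q,p_{-i,t},r_t)-\pi_i(p_t,r_t)\big].
\]
Concavity gives $\Reg_i^\pi\le\Reg_i$. Consider any algorithm that sees only derivatives and has sublinear regret against all sequences of concave payoffs with bounded slopes. It also has $\Reg_i(T)\le o(T)$, since the linear payoffs $q\mapsto g_{i,t}q$ produce the same feedback. Gradient regret is thus the natural notion under our information structure.

\section{Convergence Results}\label{sec:conv}

\subsection{Arbitrary Step Sizes}

\begin{theorem}[Convergence in Every Market]\label{thm:main}
In any market, suppose that every firm $i$ runs OMD with
\[
\sum_t\eps_{i,t}=\infty\qquad\text{and}\qquad\limsup_{t\to\infty}\eta_{i,t}<\frac2{1+\rho}.
\]
Then $(p_t,r_t)$ converges to the SNE from every initial state.
\end{theorem}

The step sizes may differ across firms, depend on the history, and be zero for long stretches. Since $\rho<1$, the second condition holds whenever $\limsup_t\eta_{i,t}\le1$, and in particular whenever $\eps_{i,t}\to0$. Under margin $m$, it suffices that $\limsup_t\eta_{i,t}\le4m/(2m+1)$. Neither condition can be weakened in general.

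\begin{theorem}[Sharpness]\label{thm:sharp}
Fix $n$ and $\beta_1,\dots,\beta_n$, and let all firms run gradient ascent with fixed step size sequences.
\begin{enumerate}
\item[(i)] Let $\rho_0\in(0,1)$ and suppose $\inf_t\eta_{1,t}>2/(1+\rho_0)$. Then there are a market with an interior SNE and $\rho=\rho_0$, and an initial state, for which $p_{1,t}$ alternates between $\lo$ and $\hi$ forever.
\item[(ii)] Suppose each firm's step sizes are positive and nonincreasing. Then the state converges to the SNE in every market with these $\beta_i$, from every initial state, if and only if
\[
\sum_t\eps_{i,t}=\infty\quad\text{and}\quad\lim_t\eps_{i,t}\le\frac{\sigma_i}{2\beta_i}\qquad\text{for every } i .
\]
\end{enumerate}
\end{theorem}

The cap is therefore optimal over the markets with a given $\rho$. A particular market may tolerate larger steps.

\subsection{Convergence Rates}

We divide time into \emph{rounds}. Let $\tau_0=1$. Let $\tau_{k+1}$ be the least $t$ such that $\sum_{u=\tau_k}^{t-1}\eps_{i,u}\ge1$ for all $i$, or $\infty$ if there is none. Put $N(t)=\max\{k:\tau_k\le t\}$.

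\begin{theorem}[Matching Bounds on the Rate]\label{thm:rate}
The following hold with positive constants independent of $t$.
\begin{enumerate}
\item[(i)] Under the hypotheses of Theorem~\ref{thm:main}, if each $R_i'$ is Lipschitz, then $\|x_t\|\le Ce^{-\kappa N(t)}$.
\item[(ii)] Suppose the SNE is interior, all $\eta_{i,t}\le1$, and the initial prices and reference price exceed their SNE values. Then every coordinate of $x_t$ is at least $C'e^{-\kappa'N(t)}$.
\end{enumerate}
\end{theorem}

If the step sizes are bounded by $\bar\eps$, then in each round some firm spends at most $1+\bar\eps$. Hence
\[
\frac1{1+\bar\eps}\sum_{u<t}\min_i\eps_{i,u}-1\ \le\ N(t)\ \le\ \min_i\sum_{u<t}\eps_{i,u}.
\]
For $\eps_{i,t}=\Theta(t^{-\nu_i})$ with $0\le\nu_i<1$, the rate is thus $\exp(-\Theta(t^{1-\max_i\nu_i}))$. Total step size alone does not determine the rate. If two firms take turns using a constant step on the blocks $[2^k,2^{k+1})$, then each spends $\Theta(t)$, but $N(t)=\Theta(\log t)$.

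In the setting of GJL we can also identify the constant in the exponent.

\begin{theorem}[Exact Exponent]\label{thm:exponent}
Suppose the SNE is interior, each $R_i$ is twice continuously differentiable, and $\eps_{i,t}=\eps_t\to0$ with $\sum_t\eps_t=\infty$. Let $D=\diag(2\beta_i/R_i''(p_i^*))$, and let $\lambda$ be the smallest real eigenvalue of $D(I-A)$. Then $\lambda>0$ and
\[
\limsup_{t\to\infty}\frac{\log\|x_t\|}{\sum_{u<t}\eps_u}\le-\lambda .
\]
Under the conditions of Theorem~\ref{thm:rate}(ii), the ratio converges to $-\lambda$.
\end{theorem}

The exponent does not depend on the memory parameter $a$.

\begin{example}
GJL simulate gradient ascent with $\sigma_i=1$, $\alpha=(5,6)$, $\beta=(2,3)$, $(\delta_{12},\delta_{21})=(0.4,0.7)$, $\gamma=(0.1,0.5)$, $\theta_1=0.8$, $a=0.4$ and $\cP=[1,2]$. The margin is $1.25$, so their rate theorems do not apply. Here $\rho\le0.2$. Their constant steps $(1-a)/\beta_i$ have $\eta_{i,t}=1.2<2/(1+\rho)$, so the convergence they observe is geometric. For $\eps_t=1/t$ we have $\lambda\approx3.71$, and the squared error is $O(t^{-7.4})$.
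\end{example}

\subsection{Arbitrary No-regret Algorithms}

The next result makes no assumption on how prices are chosen.

\begin{theorem}[Regret Controls the Distance to the SNE]\label{thm:regret}
For every market there is a constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] For every price sequence in $\cP^n$ and every $T$,
\[
\sum_{t\le T}\|x_t\|^2\le C\Big(1+\max_i\Reg_i(T)^+\Big).
\]
\item[(ii)] If $\rho<1/2$, the same bound holds with $\Reg_i^\pi$ in place of $\Reg_i$.
\item[(iii)] If $\rho\ge1/2$ and the SNE is interior, there is a price sequence with $\Reg_i^\pi(T)\le C\sqrt T$ for all $i$ and $T$, along which each $|p_{i,t}-p_i^*|$ is a positive constant.
\end{enumerate}
\end{theorem}

By (i), if the firms run any first-order no-regret algorithms, possibly different ones, the fraction of periods spent outside any neighborhood of the SNE tends to zero.

This cannot be improved. Start at an interior SNE and let one firm deviate by a fixed amount in $K(T)$ of the first $T$ periods. Then $\sum_{t\le T}|g_{i,t}|=O(K(T))$, so all regrets are $O(K(T))$, while $\sum_{t\le T}\|x_t\|^2=\Omega(K(T))$. Letting $K(T)\to\infty$ slowly shows that low regret alone cannot give convergence of the last iterate.

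\subsection{Beyond Linear Demand}\label{sec:beyond}

We now allow a vector $r_t\in\cP^{n'}$ of reference prices, with $r_{t+1}=ar_t+(1-a)\Theta p_t$ for a row-stochastic matrix $\Theta$ and $a\in[0,1)$. Firm $i$ runs \eqref{eq:OMD} with feedback $g_i(p_t,r_t)+\xi_{i,t}$, where $g_i$ is any continuous function. Let $G(p)=g(p,\Theta p)$. A \emph{rest point} is a $p$ with $p_i=\Pi(p_i+G_i(p))$ for all $i$. When $g_i$ is the own-price derivative of a concave revenue or log-revenue, rest points are exactly the SNE prices.

We assume $\sum_t\eps_{i,t}=\infty$ for all $i$, together with one of the following.
\begin{itemize}
\item \emph{Exact feedback:} $\xi_{i,t}=0$ and $\eps_{i,t}\to0$.
\item \emph{Noisy feedback:} the step sizes are deterministic with $\eps_{i,t}\log t\to0$, and there is $\varsigma>0$ such that $\mathbb E[e^{y\xi_{i,t}}\mid\text{past}]\le e^{\varsigma^2y^2/2}$ for all real $y$.
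\end{itemize}

\begin{theorem}[Strategic Complements]\label{thm:general}
Suppose $G_i$ is nondecreasing in $p_j$ for all $j\ne i$.
\begin{enumerate}
\item[(i)] There are a least rest point $p^-$ and a greatest rest point $p^+$. Almost surely, $r_t-\Theta p_t\to0$ and every limit point of $p_t$ lies between $p^-$ and $p^+$. In particular, if the rest point $p^*$ is unique, then $p_t\to p^*$.
\item[(ii)] Suppose also that feedback is exact, $p^*$ is unique and interior, $g$ is continuously differentiable, each $R_i'$ is Lipschitz, and $\nabla G(p^*)w<0$ for some vector $w>0$. Then $\|p_t-p^*\|\le Ce^{-\kappa N(t)}$ for some $C,\kappa>0$.
\end{enumerate}
\end{theorem}

With exact feedback each rest point gives a constant trajectory, so uniqueness is also necessary for all trajectories to share a limit. By Theorem~\ref{thm:unique}, part (i) gives almost sure convergence under noise in every linear market.

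\begin{example}[Logit Demand]
In the model of \citet{Guo23,Guo25}, $\Theta=I$ and $d_i=e^{u_i}/(1+\sum_je^{u_j})$, where $u_i=\alpha_i-\beta_ip_i+\gamma_i(r_i-p_i)$. The feedback is $g_i=1/p_i-(\beta_i+\gamma_i)(1-d_i)$, so $G_i$ increases in $p_j$ for $j\ne i$.

Suppose $p$ and $q$ are rest points and $\beta_i(p_i-q_i)=\max_j\beta_j(p_j-q_j)>0$. Then $d_i(p,p)<d_i(q,q)$, and so $G_i(p)<G_i(q)$. But $p_i>q_i$ forces $G_i(p)\ge0\ge G_i(q)$. Hence the rest point is unique. For $w_i=1/\beta_i$,
\[
(\nabla G\,w)_i=-\frac1{\beta_ip_i^2}-(\beta_i+\gamma_i)\,d_i\Big(1-\sum_jd_j\Big)<0 .
\]
So at an interior SNE, gradient ascent with steps $t^{-\nu}$, $0<\nu<1$, has error $\exp(-\Omega(t^{1-\nu}))$. This is smaller than any power of $1/t$.
\end{example}

Finally, we return to \eqref{eq:model} and let consumers be loss averse. Demand is now $d_i(p,r)-\chi_i(p_i-r)^+$ with $\chi_i\ge0$. Revenue is concave in $p_i$ with a kink at $r$, and the firm observes an arbitrary supergradient. An SNE is again a state at which all firms best respond and $r=\theta\cdot p$.

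\begin{theorem}[Loss Aversion]\label{thm:loss}
The set of SNEs is either a single point or a segment of states in which all prices equal the reference price. If every firm runs OMD with $\eps_{i,t}\to0$ and $\sum_t\eps_{i,t}=\infty$, then the distance from $(p_t,r_t)$ to this set tends to zero.
\end{theorem}

When the set is a segment, we do not claim convergence to a single point of it.

\subsection{Comparison with Multi-agent Online Learning}

The usual analysis of OMD in games, as in \citet{MZ} and GJL, sums the firms' Bregman divergences from the equilibrium. In our notation, GJL then use positive definiteness of $\diag(\beta)(I-A)$, which can fail for small $m$. Weighting the sum does not handle arbitrary step sizes, because suitable weights would have to follow the ratios $\eps_{i,t}/\eps_{j,t}$.

We instead track the largest weighted error $\max_j|x_{j,t}|/v_j$. No firm can increase it by a step below the cap, however its step compares with those of the others. Such norms are standard in asynchronous computation, where diagonal dominance is an assumption. Here the required dominance is a consequence of $\alpha_i>0$ and Lemma~\ref{lem:key}, even when the unconstrained best-response map is expanding.

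\appendix

\section{Expanded Literature Review}\label{app:lit}

\textbf{Learning under Reference Effects.}
The model, the SNE concept and the question are due to GJL. The closest later work is \citet{Guo23,Guo25}. For logit demand and gradient ascent, they dispense with square summability and treat firm-specific step sizes and inexact gradients. Convergence of gradient ascent in the logit example is therefore their result. Theorem~\ref{thm:general} extends it to all regularizers and all demands with strategic complements, and gives the rate in rounds. They also treat loss aversion, using a modified algorithm. Their reference prices are product-specific, so that result and Theorem~\ref{thm:loss} do not imply each other.

\textbf{Asynchronous Iterations.}
Weighted maximum norms, and the bound $2/(1+\rho)$ for relaxed linear iterations, go back to \citet{CM}. See \citet{BT} for the general theory, including arguments that proceed round by round. \citet{Wang} prove convergence of asynchronous gradient play in games that are assumed to be quasidominant. The idea that monotonicity and a positive intercept force a unique fixed point, even under a cap, is familiar from power control \citep{Yates}.

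\textbf{Strategic Complements.}
Trapping a learning process between the extremal equilibria is an idea of \citet{MR}. \citet{Tsi} proves a related result for stochastic approximation with monotone maps. The condition $\eps_t\log t\to0$ for sub-Gaussian noise is classical; see \citet{Benaim}. Theorem~\ref{thm:general}(i) adapts these ideas to mirror descent with reference prices.

\textbf{General No-regret Play.}
Without reference effects, \citet{EMN} prove convergence of average play in socially concave games, and \citet{DOB} analyze mean-based algorithms in symmetric discrete Bertrand games. \citet{NP} and \citet{Maiti} show that no-regret play can sustain high prices for homogeneous goods. \citet{AB} use the fact that gradient dynamics satisfy stronger constraints than no regret in payoffs. Theorem~\ref{thm:regret} locates such a gap exactly for the linear market with an interior SNE.

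\section{Appendix for Section \ref{sec:SNE}}

\subsection{Proof of Lemma \ref{lem:key}}

The argument applies to any SNE. By definition, $|b_i(p,r)-b_i^*|\le\ell_is_i$. If $p_i^*<\hi$, then $b_i^*\le p_i^*$ and $\ell_i=1$, which gives the first bound. If $p_i^*>\lo$, then $b_i^*=\ell_ip_i^*$. Since $b_i>0$ and $\ell_i\ge1$, we get $b_i\ge b_i/\ell_i\ge p_i^*-s_i$. \qed

\subsection{Proof of Theorem \ref{thm:unique}}

The continuous map $p\mapsto(\Pi(b_i(p,\theta\cdot p)))_i$ has a fixed point in $\cP^n$ by Brouwer's theorem, so an SNE exists. Fix one and define $A$ from it. Since $\alpha_i>0$,
\[
(Ap^*)_i=\frac{b_i^*-\alpha_i/(2\beta_i)}{\ell_i}<\frac{b_i^*}{\ell_i}=\min\{b_i^*,\hi\}\le p_i^* .
\]
Multiplying by a positive left Perron vector of $A$ gives $\rho<1$.

Let $(p,r)$ be any SNE, and put $y_i=|p_i-p_i^*|$. Lemma~\ref{lem:key} gives $y_i=|\Pi(b_i(p,r))-p_i^*|\le s_i$. Since $|x_0|\le\theta\cdot y$, we have $s_i\le(Ay)_i$. Thus $y\le A^ky$ for all $k$, and $y=0$. \qed

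\section{Appendix for Section \ref{sec:OMD}}

\subsection{Proof of Proposition \ref{prop:relax}}

Extend $R_i'$ continuously to $\mathbb R$, with slope $\sigma_i$ outside $\cP$. Let $y$ solve $R_i'(y)=R_i'(p_{i,t})+\eps_{i,t}g_{i,t}$, so that $p_{i,t+1}=\Pi(y)$. Let $\mu$ be the slope of the chord of $R_i'$ between $p_{i,t}$ and $y$. If these points coincide, take $\mu=R_i''(y)$ when it exists and $\mu=\sigma_i$ otherwise. Then $y-p_{i,t}=\eps_{i,t}g_{i,t}/\mu$, so we may take $h_{i,t}=2\beta_i\eps_{i,t}/\mu$. We have $\mu\ge\sigma_i$, with equality for gradient ascent, and $\mu\le L$ in the Lipschitz case. \qed

\section{Appendix for Section \ref{sec:conv}}

\subsection{Additional Definitions}

Let $v_0=\theta\cdot v$. For $0\le j\le n$ put $e_{j,t}=|x_{j,t}|/v_j$, and let $E_t=\max_{0\le j\le n}e_{j,t}$. The quantity $s_i$ of Lemma~\ref{lem:key}, evaluated in period $t$, satisfies
\begin{equation}\label{eq:s}
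s_{i,t}\le E_t\,(Wv+cv_0)_i=\rho E_tv_i .
\end{equation}
If the SNE is interior, then $b_{i,t}-p_i^*=\sum_jW_{ij}x_{j,t}+c_ix_{0,t}$. If in addition no projection is active in period $t$, then
\begin{equation}\label{eq:M}
x_{t+1}=M_tx_t,\qquad
M_t=\begin{pmatrix}I-H_t+H_tW&H_tc\\(1-a)\theta^\top&a\end{pmatrix},\qquad H_t=\diag(h_{i,t}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Step 1: $E_t$ is eventually nonincreasing.}
We claim that
\begin{equation}\label{eq:one}
|x_{i,t+1}|\le|1-h_{i,t}|\,|x_{i,t}|+h_{i,t}s_{i,t}.
\end{equation}
Call the right side $Q$. If $p_i^*=\hi$, then $x_{i,t+1}\le0\le Q$. Otherwise Lemma~\ref{lem:key} gives $p_{i,t}+h_{i,t}(b_{i,t}-p_{i,t})\le p_i^*+Q$. Projection preserves this bound because $p_i^*+Q\ge\lo$. The proof that $x_{i,t+1}\ge-Q$ is symmetric.

Choose $\bar h\in[1,2/(1+\rho))$ and $t_0$ such that $\eta_{i,t}\le\bar h$ for all $i$ and $t\ge t_0$. Put $\bar\rho=\rho\bar h/(2-\bar h)\in[\rho,1)$ and $\hat h_{i,t}=\min\{h_{i,t},2-h_{i,t}\}$. For $t\ge t_0$,
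\begin{equation}\label{eq:hat}
|1-h_{i,t}|=1-\hat h_{i,t},\qquad \hat h_{i,t}\ge\frac{2-\bar h}{\bar h}\,h_{i,t}.
\end{equation}
Combining \eqref{eq:s}, \eqref{eq:one} and \eqref{eq:hat}, and using the reference price update, we get
\begin{equation}\label{eq:rec}
e_{i,t+1}\le(1-\hat h_{i,t})e_{i,t}+\hat h_{i,t}\,\bar\rho E_t,\qquad
e_{0,t+1}\le ae_{0,t}+(1-a)\max_{i\ge1}e_{i,t}.
\end{equation}
Hence $E_{t+1}\le E_t$ for $t\ge t_0$. This step does not use $\sum_t\eps_{i,t}=\infty$.

\textbf{Step 2: $E_t\to0$.}
Fix $T\ge t_0$ and a firm $i$. We show that $\limsup_te_{i,t}\le\bar\rho E_T$. For $t\ge T$, \eqref{eq:rec} gives
\begin{equation}\label{eq:excess}
(e_{i,t+1}-\bar\rho E_T)^+\le(1-\hat h_{i,t})\,(e_{i,t}-\bar\rho E_T)^+ .
\end{equation}
If $\sum_th_{i,t}=\infty$, the claim follows from \eqref{eq:hat} and \eqref{eq:excess}.

Otherwise the price increments are summable, and $x_{i,t}$ has a limit. Suppose the limit exceeds $\bar\rho E_Tv_i$. Then $p_i^*<\hi$, so $b_{i,t}\le p_i^*+\rho E_Tv_i$ for $t\ge T$. Thus there is $\kappa>0$ such that $g_{i,t}\le-\kappa$ and $p_{i,t}>\lo$ for all large $t$. The projection in \eqref{eq:OMD} is then inactive, and $R_i'(p_{i,t+1})\le R_i'(p_{i,t})-\kappa\eps_{i,t}$. This is impossible, since $\sum_t\eps_{i,t}=\infty$ and $R_i'$ is bounded on $\cP$. A limit below $-\bar\rho E_Tv_i$ is excluded symmetrically.

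The second inequality in \eqref{eq:rec} now gives $\limsup_te_{0,t}\le\bar\rho E_T$. So $\lim_tE_t\le\bar\rho E_T$ for every $T\ge t_0$. Letting $T\to\infty$ yields $\lim_tE_t=0$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We use the following family of markets. Choose positive numbers $W_{ij}$ ($j\ne i$) and $c_i$ with $\sum_jW_{ij}+c_i<1$. Set
\[
\cP=[\tfrac23,\tfrac43],\quad \delta_{ij}=2\beta_iW_{ij},\quad \gamma_i=2\beta_ic_i,\quad
\alpha_i=2\beta_i\Big(1-\sum_jW_{ij}-c_i\Big).
\]
The SNE has all prices equal to $1$. Since $b_i\ge2/3$, the demand $\beta_i(2b_i-p_i)$ is nonnegative.

(i) For small $\zeta>0$, take $W_{ij}=\zeta$, $c_i=\rho_0-(n-1)\zeta$, $a=\zeta$, $\theta_1=1-\zeta$, and $\theta_j=\zeta/(n-1)$ for $j>1$. Every row of $A$ sums to $\rho_0$, so $\rho=\rho_0$. Let $\rho_\zeta=(1-4\zeta)c_1-(n-1)\zeta$, which tends to $\rho_0$ as $\zeta\to0$. Fix $\zeta$ so that $\eta_{1,t}(1+\rho_\zeta)\ge2$ for all $t$.

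Suppose that for a sign $\iota\in\{\pm1\}$,
\begin{equation}\label{eq:cycle}
\iota x_{1,t}=\tfrac13,\qquad \iota x_{0,t}\le-\tfrac13(1-4\zeta).
\end{equation}
All errors lie in $[-\frac13,\frac13]$, so $\iota(b_{1,t}-1)\le-\rho_\zeta/3$. Therefore
\[
\iota\big(x_{1,t}+\eta_{1,t}(b_{1,t}-p_{1,t})\big)\le\tfrac13\big(1-\eta_{1,t}(1+\rho_\zeta)\big)\le-\tfrac13 ,
\]
and after projection $\iota x_{1,t+1}=-\frac13$. Also, $x_{0,t+1}$ is an average of errors that puts weight $(1-\zeta)^2\ge1-2\zeta$ on $x_{1,t}$. Hence $\iota x_{0,t+1}\ge\frac13(1-4\zeta)$. So \eqref{eq:cycle} holds in period $t+1$ with sign $-\iota$. It holds in period $1$ if $p_{1,1}=\lo$ and $r_1=\hi$.

(ii) Sufficiency follows from Theorems~\ref{thm:unique} and~\ref{thm:main}. If $\lim_t\eta_{i,t}>1$ for some $i$, apply (i) to that firm with $\rho_0$ close to $1$.

It remains to treat the case where all these limits are at most $1$ and $\sum_t\eta_{j,t}<\infty$ for some $j$. Fix $a$ and $\theta$. The determinant of $M_t$ in \eqref{eq:M} is a polynomial in $(W,c)$. The monomial $W_{12}W_{23}\cdots W_{n-1,n}c_n$ arises from a single permutation, and its coefficient is $\pm(1-a)\theta_1\prod_i\eta_{i,t}\ne0$. A nonzero polynomial vanishes only on a null set. So some market in our family makes every $M_t$ invertible.

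In this market choose $T\ge t_0$, with $t_0$ as in Step~1 above, such that $\sum_{t\ge T}\eta_{j,t}\le1/4$. Starting close enough to the SNE, no projection is active before period $T$. By invertibility, we can therefore choose the initial state so that $x_{j,T}=\zeta>0$ and all other coordinates of $x_T$ vanish. For $t\ge T$, Step~1 gives $E_tv_j\le\zeta$. Hence
\[
|x_{j,t+1}-x_{j,t}|\le\eta_{j,t}(s_{j,t}+|x_{j,t}|)\le2\zeta\eta_{j,t}.
\]
Thus $x_{j,t}\ge\zeta/2$ for all $t\ge T$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

(i) By Proposition~\ref{prop:relax} and \eqref{eq:hat}, there is $\kappa_0>0$ with $\hat h_{i,t}\ge\kappa_0\eps_{i,t}$ for $t\ge t_0$. Let $\tau_k\ge t_0$ and apply \eqref{eq:excess} with $T=\tau_k$. For every firm $i$ and all $t\ge\tau_{k+1}$,
\[
e_{i,t}\le\rho_1E_{\tau_k},\qquad \rho_1=\bar\rho+(1-\bar\rho)e^{-\kappa_0}<1 .
\]
By \eqref{eq:rec}, $e_{0,t}\le\rho_2E_{\tau_k}$ for $t>\tau_{k+1}$, where $\rho_2=a+(1-a)\rho_1\in[\rho_1,1)$. So $E_{\tau_{k+2}}\le\rho_2E_{\tau_k}$. Since $E_t$ is nonincreasing from $t_0$ on, the bound follows.

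(ii) Suppose $x_t\ge0$. Since $h_{i,t}\le1$, only the projection at $\hi$ can be active, and $\hi\ge p_{i,t}$. Therefore
\begin{equation}\label{eq:low}
x_{i,t+1}\ge\min\big\{x_{i,t},\ (1-h_{i,t})x_{i,t}+h_{i,t}c_ix_{0,t}\big\}.
\end{equation}
By induction, $x_t\ge0$ for all $t$. Put
\[
\omega=\min\{1,\min_ic_i\}\cdot\min_i\theta_i,\qquad B=1+\max_i2\beta_i/\sigma_i .
\]
Fix $k$ with $\tau_k<\infty$, and let $\underline x$ be the smallest coordinate of $x_{\tau_k}$. Take a firm $j$ that is last to spend its unit in this round, or that never spends it. Then $\sum_{\tau_k\le u<\tau_{k+1}}h_{j,u}\le B$.

Let $\mu_t=\min\{x_{j,t},x_{0,t}/\theta_j\}$, so that $\mu_{\tau_k}\ge\underline x$. The reference price update gives $x_{0,t+1}/\theta_j\ge\mu_t$. By \eqref{eq:low} and the weighted AM--GM inequality,
\[
x_{j,t+1}\ge(1-h_{j,t}+h_{j,t}\omega)\mu_t\ge\omega^{h_{j,t}}\mu_t .
\]
So $\mu_t\ge\omega^B\underline x$ for $\tau_k\le t\le\tau_{k+1}$. In these periods, $x_{0,t}$ and every $c_ix_{0,t}$ are at least $\omega^{B+1}\underline x$. By \eqref{eq:low} and induction on $t$, so is every $x_{i,t}$. Iterating over rounds, every coordinate of $x_t$ is at least $\omega^{(B+1)(N(t)+1)}$ times the smallest initial error. \qed

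\subsection{Proof of Theorem \ref{thm:exponent}}

For large $K_0$, the matrix $K_0I-D(I-A)$ is positive. The Perron--Frobenius theorem thus gives $w>0$ with $D(I-A)w=\lambda w$. If $y>0$ is a left Perron vector of $A$, then $(1-\rho)\,y\cdot w=\lambda\,y\cdot D^{-1}w$. Hence $\lambda>0$.

By Theorem~\ref{thm:main}, $x_t\to0$, so \eqref{eq:M} holds for large $t$. The proof of Proposition~\ref{prop:relax} gives $h_{i,t}=(D_{ii}+o(1))\eps_t$. In particular, $M_t$ has nonnegative entries for large $t$. For $|\zeta|<1$ let $w^\zeta=(w,(1+\zeta)\,\theta\cdot w)$. Then
\[
(M_tw^\zeta)_i=w_i-h_{i,t}\Big(\frac{\lambda w_i}{D_{ii}}-\zeta c_i\,\theta\cdot w\Big),\qquad
(M_tw^\zeta)_0=\Big(1-\frac{(1-a)\zeta}{1+\zeta}\Big)w^\zeta_0 .
\]
Since $\eps_t\to0$, there is a constant $K$ such that, for each small $\zeta>0$ and all $t$ from some $T$ on,
\[
M_tw^\zeta\le\big(1-(\lambda-K\zeta)\eps_t\big)w^\zeta,\qquad
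M_tw^{-\zeta}\ge\big(1-(\lambda+K\zeta)\eps_t\big)w^{-\zeta}>0 .
\]
The vector $|x_T|$ is at most a multiple of $w^\zeta$. Iterating the first inequality bounds the limit superior by $-\lambda+K\zeta$. Under the conditions of Theorem~\ref{thm:rate}(ii), $x_T$ is at least a positive multiple of $w^{-\zeta}$. Iterating the second inequality then bounds the limit inferior from below by $-\lambda-K\zeta$. Let $\zeta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:regret}}

\textbf{Parts (i) and (ii).}
If $x_i>0$ then $p_i^*<\hi$, and if $x_i<0$ then $p_i^*>\lo$. So Lemma~\ref{lem:key} gives $x_i(b_i-p_i^*)\le|x_i|s_i$ at every state. It follows that
\begin{align*}
g_i\,(p_i^*-p_i)&=2\beta_i\big(x_i^2-x_i(b_i-p_i^*)\big)\ge2\beta_i\big(x_i^2-|x_i|s_i\big),\\
\pi_i(p_i^*,p_{-i},r)-\pi_i(p,r)&=\beta_i\big(x_i^2-2x_i(b_i-p_i^*)\big)\ge\beta_i\big(x_i^2-2|x_i|s_i\big).
\end{align*}
Let $X_j=(\sum_{t\le T}x_{j,t}^2)^{1/2}$, $S_i=(\sum_{t\le T}s_{i,t}^2)^{1/2}$ and $X=(X_1,\dots,X_n)$. For (i), set $\mu=1$ and $K^2=\max_i\Reg_i(T)^+/\beta_i$. For (ii), set $\mu=2$ and $K^2=\max_i\Reg_i^\pi(T)^+/\beta_i$.

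Summing over $t$ and applying Cauchy--Schwarz gives $X_i^2\le\mu X_iS_i+K^2$. Hence $X_i\le\mu S_i+K$. The triangle inequality gives
\[
S_i\le(WX)_i+c_iX_0,\qquad X_0\le|x_{0,1}|+aX_0+(1-a)\,\theta\cdot X .
\]
Thus $X_0\le\theta\cdot X+(\hi-\lo)/(1-a)$, and $X\le\mu AX+(K+C_0)\one$ for a constant $C_0$ of the market. In both cases $\mu\rho<1$, so $(I-\mu A)^{-1}=\sum_k(\mu A)^k$ has nonnegative entries. We conclude that $X\le(K+C_0)(I-\mu A)^{-1}\one$. Together with the bound on $X_0$, this proves both parts.

\textbf{Part (iii).}
Let the sign sequence $\iota_t$ consist of $k$ plus signs followed by $k$ minus signs, for $k=1,2,\dots$ in turn. Up to period $T$ it changes sign $O(\sqrt T)$ times, and $|\sum_{t\le T}\iota_t|=O(\sqrt T)$. Set $p_t=p^*+\zeta\iota_tv$, with $\zeta>0$ small enough that $p_t\in\cP^n$.

The lag $z_t=r_t-\theta\cdot p_t$ satisfies $|z_{t+1}|\le a|z_t|+\zeta v_0|\iota_{t+1}-\iota_t|$. Hence $\sum_{t\le T}|z_t|=O(\sqrt T)$. Since $Av=\rho v$, we have $b_{i,t}-p_i^*=\rho x_{i,t}+c_iz_t$. The gain from switching to a fixed price $p_i^*+y\in\cP$ is
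\[
\beta_i\sum_{t\le T}\Big[x_{i,t}^2-y^2-2(x_{i,t}-y)(\rho x_{i,t}+c_iz_t)\Big]
=\beta_iT\big[(1-2\rho)\zeta^2v_i^2-y^2\big]+O(\sqrt T),
\]
uniformly in $y$. The bracket on the right is nonpositive when $\rho\ge1/2$. \qed

\subsection{Proof of Theorem \ref{thm:general}}

(i) Let $\mathcal S$ be the set of $p\in\cP^n$ such that, for each $i$, either $p_i=\lo$ or $G_i(p)\ge0$. It is compact and contains $\lo\one$ and all rest points. By monotonicity it is closed under componentwise maxima. So a maximizer $p^+$ of $\sum_ip_i$ over $\mathcal S$ is its greatest element. If $p_i^+<\hi$ and $G_i(p^+)>0$, we could raise $p_i^+$ slightly and remain in $\mathcal S$. Hence $p^+$ is a rest point, and it is the greatest one. The least rest point $p^-$ is obtained symmetrically.

We work on the probability-one event of Lemma~\ref{lem:track} below. The lag $z_t=r_t-\Theta p_t$ satisfies
\begin{equation}\label{eq:lag}
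z_{t+1}=az_t-\Theta(p_{t+1}-p_t).
\end{equation}
So $z_t\to0$, and $g(p_t,r_t)-G(p_t)\to0$ by uniform continuity.

Let $U$ be the componentwise limit superior of $p_t$. Suppose $U_i>\lo$ and $G_i(U)<0$ for some $i$. Take a small $\zeta\in(0,U_i-\lo)$, and consider large $t$ with $p_{i,t}\ge U_i-\zeta$. Replacing $p_{j,t}$ by $\max\{p_{j,t},U_j\}$ for all $j\ne i$ does not decrease $G_i$, and gives a point within $\zeta$ of $U$ in every coordinate. By continuity, $g_i(p_t,r_t)\le G_i(U)/2$ in these periods. Lemma~\ref{lem:track} then gives $U_i\le U_i-\zeta$, a contradiction. Thus $U\in\mathcal S$ and $U\le p^+$. The lower bound is symmetric.

(ii) Let $J=\nabla G(p^*)$. Its off-diagonal entries are nonnegative and $Jw<0$. So $J_{ii}<0$, and there is $\zeta>0$ with $\sum_{j\ne i}J_{ij}w_j\le(1-2\zeta)|J_{ii}|w_i$ for all $i$. In this proof put
\[
e_{i,t}=|p_{i,t}-p_i^*|/w_i,\qquad V_t=\max\big\{\max_ie_{i,t},\ K\|z_t\|_\infty\big\}.
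\]
By (i), $p_t\to p^*$ and $z_t\to0$, so
\[
g_i(p_t,r_t)=\big(J(p_t-p^*)\big)_i+o(\|p_t-p^*\|)+O(\|z_t\|).
\]
Fix $K$ so large that, for large $t$, the two remainders total at most $\zeta|J_{ii}|w_iV_t$ in absolute value.

For large $t$ no projection is active. Then $p_{i,t+1}-p_{i,t}=\hat h_{i,t}\,g_i(p_t,r_t)/|J_{ii}|$, where $\hat h_{i,t}\le1$ lies between two fixed positive multiples of $\eps_{i,t}$. In particular, $\|p_{t+1}-p_t\|=o(1)V_t$. Using \eqref{eq:lag}, for large $t$ we obtain
\[
e_{i,t+1}\le(1-\hat h_{i,t})e_{i,t}+\hat h_{i,t}(1-\zeta)V_t,\qquad
K\|z_{t+1}\|_\infty\le\tfrac{1+a}2V_t .
\]
Thus $V_t$ is eventually nonincreasing. As in the proof of Theorem~\ref{thm:rate}(i), for large $k$ we get $e_{i,\tau_{k+1}}\le\rho_1V_{\tau_k}$ with a fixed $\rho_1<1$. Hence $V_{\tau_{k+1}}\le\max\{\rho_1,\frac{1+a}2\}V_{\tau_k}$. \qed

\subsection{Proof of Theorem \ref{thm:loss}}

Marginal revenue is $2\beta_i(b_i-p_i)$ for $p_i<r$, and $2(\beta_i+\chi_i)(\tilde b_i-p_i)$ for $p_i>r$, where
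\[
\tilde b_i=\frac{2\beta_ib_i+\chi_ir}{2(\beta_i+\chi_i)} .
\]
Both $b_i$ and $\tilde b_i$ are affine and nondecreasing in $(p,r)$, with a positive intercept and a positive coefficient on $r$. Also $\tilde b_i>r$ implies $b_i\ge\tilde b_i$. So revenue is maximized over $\mathbb R$ at
\[
\phi_i=\min\big\{b_i,\max\{r,\tilde b_i\}\big\}.
\]
Revenue is $2\beta_i$-strongly concave. Hence, for $p_i\ne\phi_i$, every supergradient has the sign of $\phi_i-p_i$ and magnitude at least $2\beta_i|\phi_i-p_i|$. Lemma~\ref{lem:track} gives $p_{t+1}-p_t\to0$ and
\begin{equation}\label{eq:track}
\Pi\big(\liminf_t\phi_{i,t}\big)\le\liminf_tp_{i,t}\le\limsup_tp_{i,t}\le\Pi\big(\limsup_t\phi_{i,t}\big).
\end{equation}
By \eqref{eq:lag}, $r_t-\theta\cdot p_t\to0$.

\textbf{Step 1: extremal equilibria.}
Write $\phi_i(p)$ for $\phi_i(p,\theta\cdot p)$, and likewise for $b_i$ and $\tilde b_i$. SNE prices are the fixed points of the nondecreasing map $\Psi=(\Pi\circ\phi_i)_i$ on $\cP^n$. By the theorem of \citet{Tarski}, $\Psi$ has a greatest fixed point $p^+=\sup\{p:p\le\Psi(p)\}$ and a least fixed point $p^-=\inf\{p:p\ge\Psi(p)\}$. By \eqref{eq:track}, the limit superior $U$ of $p_t$ satisfies $U\le\Psi(U)$, so $U\le p^+$. Similarly, the limit inferior is at least $p^-$. If $p^-=p^+$, we are done.

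\textbf{Step 2: the case $p^-\ne p^+$.}
Let $r^\pm=\theta\cdot p^\pm$ and $\mu=\max_ip_i^+/p_i^->1$. If $i$ attains this maximum, then $p_i^+>\lo$ and $p_i^-<\hi$, so
\begin{equation}\label{eq:chain}
\phi_i(p^+)\ge p_i^+=\mu p_i^-\ge\mu\phi_i(p^-).
\end{equation}
On the other hand, the positive intercepts give
\begin{equation}\label{eq:strict}
b_i(p^+)<\mu b_i(p^-),\qquad \tilde b_i(p^+)<\mu\tilde b_i(p^-),\qquad r^+\le\mu r^- .
\end{equation}
So $\phi_i(p^+)\le\mu\phi_i(p^-)$, and equality holds throughout \eqref{eq:chain}. This is impossible if $r^+<\mu r^-$. Hence $p^+=\mu p^-$, and every $i$ attains the maximum.

By \eqref{eq:strict}, equality is also impossible if $\phi_i(p^-)=b_i(p^-)$ or if $\phi_i(p^-)=\tilde b_i(p^-)>r^-$. Therefore $p_i^-=\phi_i(p^-)=r^-$ and $p_i^+=\phi_i(p^+)=r^+$ for all $i$. The equation $\phi_i(y\one)=y$ is equivalent to
\begin{equation}\label{eq:seg}
\tilde b_i(y\one)\le y\le b_i(y\one).
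\end{equation}
These inequalities are affine in $y$, so they hold on all of $[r^-,r^+]$. Each $y$ in this interval thus gives an SNE $(y\one,y)$.

\textbf{Step 3: the prices approach one another.}
Let $P_t^+=\max_ip_{i,t}$ and $P_t^-=\min_ip_{i,t}$. By Steps 1 and 2, their limit points lie in $[r^-,r^+]$. Fix $\Delta>0$, and consider large $t$ with $P_t^+-P_t^-\ge\Delta$. Then $r_t$ lies between $P_t^-$ and $P_t^+$, at distance at least $\Delta\min_i\theta_i/2$ from each. By \eqref{eq:seg} and monotonicity, there is $\kappa>0$ with
\[
\tilde b_{i,t}\le P_t^+-\kappa(P_t^+-r_t)+o(1),\qquad b_{i,t}\ge P_t^-+\kappa(r_t-P_t^-)-o(1).
\]
Since $\min\{b_i,r\}\le\phi_i\le\max\{r,\tilde b_i\}$, there is $\zeta>0$, independent of $t$, such that
\[
P_t^-+\zeta\le\phi_{i,t}\le P_t^+-\zeta\qquad\text{for all } i .
\]
A firm priced above $P_t^+-\zeta$ therefore does not raise its price, and for large $t$ no firm moves by more than $\zeta$. So $P_{t+1}^+\le P_t^+$, and symmetrically $P_{t+1}^-\ge P_t^-$.

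Suppose the spread $P_t^+-P_t^-$ is at least $\Delta$ for all large $t$. Then $P_t^+$ decreases to a limit $P>\lo$. But \eqref{eq:track} gives $\limsup_tp_{i,t}\le\Pi(P-\zeta)<P$ for every $i$, a contradiction. So the spread is below $\Delta$ infinitely often. Eventually it cannot grow while it is at least $\Delta$, and its increments tend to zero. Hence its limit superior is at most $\Delta$.

As $\Delta$ is arbitrary, the state approaches the segment of Step~2. Every SNE is a constant trajectory for a suitable choice of supergradients, so there are no SNEs outside this segment. \qed

\section{Supplementary Lemma for Section \ref{sec:conv}}

\begin{lemma}\label{lem:track}
Let a firm run \eqref{eq:OMD} with feedback $f_t+\xi_t$, where $f_t$ is bounded. Let the step sizes and noise satisfy the conditions of Section~\ref{sec:beyond}. Then, almost surely, $p_{t+1}-p_t\to0$ and the following hold for all $\kappa>0$.
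\begin{enumerate}
\item[(a)] If $q\in(\lo,\hi]$ and $f_t\le-2\kappa$ for all large $t$ with $p_t\ge q$, then $\limsup_tp_t\le q$.
\item[(b)] If $q\in[\lo,\hi)$ and $f_t\ge2\kappa$ for all large $t$ with $p_t\le q$, then $\liminf_tp_t\ge q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
Z_T(\kappa)=\sup_{t\ge T}\Big(\Big|\sum_{u=T}^t\eps_u\xi_u\Big|-\kappa\sum_{u=T}^t\eps_u\Big)^+ .
\]
We first show that, almost surely, $Z_T(\kappa)\to0$ for all $\kappa>0$. This is trivial for exact feedback. For noisy feedback let $\mu_T=2\kappa/(\varsigma^2\sup_{u\ge T}\eps_u)$, so that $\mu_T/\log T\to\infty$. For $u\ge T$ we have $\varsigma^2\mu_T^2\eps_u^2/2\le\mu_T\kappa\eps_u$. Hence, for either sign, $\exp\big(\mu_T\sum_{u=T}^t\eps_u(\pm\xi_u-\kappa)\big)$ is a supermartingale starting at $1$. The maximal inequality for nonnegative supermartingales gives $\Pr(Z_T(\kappa)>\zeta)\le2e^{-\mu_T\zeta}$, which is summable in $T$ for each $\zeta>0$. The claim follows from the Borel--Cantelli lemma for rational $\kappa$ and $\zeta$, and from monotonicity in $\kappa$.

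Since $|\eps_T\xi_T|\le Z_T(1)+\eps_T\to0$, the increments of $y_t=R'(p_t)$ tend to zero. By strong convexity, so do those of $p_t$.

For (a), let $T$ be large and suppose $p_T,\dots,p_{t+1}\ge q$. The projection at $\lo$ is inactive in periods $T,\dots,t$, so
\[
y_{t+1}\le y_T+Z_T(\kappa)-\kappa\sum_{u=T}^t\eps_u .
\]
Since $y_t$ is bounded and $\sum_u\eps_u=\infty$, the price falls below $q$ infinitely often. On an excursion to $[q,\hi]$ that begins in a large period $T$, the display bounds $y_t$ by $R'(q)+|y_T-y_{T-1}|+Z_T(\kappa)$. This tends to $R'(q)$ as $T\to\infty$, which proves (a). Part (b) is symmetric.
\end{proof}

\end{document}
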